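\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{result}{Result}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Skew-symmetric schemes without monotonicity]{Skew-symmetric schemes without monotonicity: first order in total variation and the limits of stability}
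\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that skew-symmetric schemes for elliptic stochastic differential equations, including the unadjusted Barker algorithm, converge with the optimal order one in total variation. The coefficients are smooth and may grow polynomially or faster, and the only global requirement is that the diffusion has finite moments. No one-sided Lipschitz condition on the drift or Lipschitz condition on the volatility is needed, and the theorem also covers the Euler--Maruyama scheme. Unbounded measurable test functions are allowed when the volatility grows sublinearly. This range is sharp: we give a globally Lipschitz, uniformly elliptic equation for which the mean of the skew-symmetric scheme diverges as the step-size vanishes. For ergodic diffusions we show that escape of mass is the only obstruction to a time-uniform first-order bound and to an expansion of the equilibrium bias to all orders in total variation. We exclude it under a Lyapunov condition, or by restarting the scheme. It does occur in general: there is a strongly log-concave target on $\R^3$ for which the unadjusted Barker algorithm is transient at every step-size.
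\end{abstract}
\textbf{MSC2020 subject classifications:} 60H35, 65C05, 65C30, 65C40.

\section{Introduction}

We study the approximation of the law of an elliptic diffusion with rapidly growing coefficients, at a fixed time and at equilibrium. In this setting the moments of the Euler--Maruyama scheme can diverge in finite time \cite{HJK}, and the scheme can be transient \cite{RT}. Iguchi, Livingstone, N\"usken, Vasdekis and Zhang \cite{source} proposed a remedy in which the drift acts only on the signs of the coordinates of a Gaussian increment. For Langevin dynamics this \emph{skew-symmetric scheme} is the unadjusted version of the Barker proposal \cite{LZ}. Their main theorem \cite[Theorem 3.2]{source} asserts weak order one on bounded time intervals for $C^4$ test functions of polynomial growth, when the drift is one-sided Lipschitz and the volatility is Lipschitz. They also obtain geometric ergodicity for diagonal volatility under a coordinatewise confinement condition, and a first-order expansion of the equilibrium bias for reversible diffusions and smooth observables. A pathwise version of the scheme is studied in \cite{pathwise}.

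One would like a statement free of these restrictions: order one for all measurable test functions, uniformly in time, whenever the diffusion itself is well behaved. We determine how much of this is true. Section \ref{sec:scheme} describes the schemes and our assumptions. In Section \ref{sec:weak} we prove order one in total variation on bounded intervals, with no structural condition beyond ellipticity and finite moments of the diffusion. Test functions of polynomial growth are covered if the volatility grows sublinearly. For linear growth we give a counterexample, which shows that \cite[Theorem 3.2]{source} and \cite[Theorem 1]{pathwise} need an additional hypothesis. In Section \ref{sec:long} we characterise when the first-order bound is uniform in time, expand the equilibrium bias to all orders, and show that uniformity can fail even for a strongly convex potential. Section \ref{sec:conclusion} lists what remains open. The longer proofs are in the appendices.

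Order one for measurable test functions is due to Bally and Talay \cite{BT} for the Euler scheme when the coefficients have bounded derivatives; see also \cite{KM,BR}. For superlinear coefficients, the weak error theory in \cite{source,WZZ,ZWZ,ACO} uses monotonicity conditions and smooth test functions. Strong rates are known beyond global monotonicity under exponential integrability or Lyapunov-type conditions \cite{HJ,JM}. In total variation, Li, Mo and Yang \cite{LMY} obtain every order below $1/2$, uniformly in time, for a tamed scheme with dissipative drift and bounded volatility. Sharper entropy bounds are available for a tamed Langevin algorithm with additive noise \cite{kTULA}. We know of no earlier result that gives order one under moment bounds alone. Ellipticity cannot simply be dropped from such a result, since for degenerate noise the Euler scheme may have no polynomial rate even when the coefficients are smooth and bounded \cite{HHJ}.

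Our proofs build on several known ideas. Discarding trajectories that leave a large set goes back to Milstein and Tretyakov \cite{MT}, and localisation to a set that grows as the step-size decreases is used by Bou-Rabee and Hairer \cite{BH}. The iterated perturbation series is a form of the parametrix method \cite{KM}. Approximate invariant densities come from \cite{TT,DF,Kopec}. Here interior parabolic estimates replace estimates on the stochastic flow, which is where monotonicity normally enters, and the perturbation series supplies the moment bounds that are normally assumed or proved separately.

\subsection{Notation}
The state space $\cO\subseteq\R^d$ is open. A \emph{weight} is a smooth function $w:\cO\to[1,\infty)$ with compact sublevel sets, each of whose derivatives is bounded by a constant times a power of $w$. We fix a weight, and write $C^l_w$ for the $C^l$ functions whose derivatives of order at most $l$ are bounded in the same way. The main case is $\cO=\R^d$ and $w(x)=\br{x}:=(1+|x|^2)^{1/2}$, where $C^l_w$ is the class $C^l_P$ of \cite{source}.

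For a signed measure $\lambda$ and $p\ge0$ put $\|\lambda\|_p=\int w^p\dd|\lambda|$, so that $\|\cdot\|_0$ is the total variation norm. Densities are identified with measures. Kernels act on functions from the left and on measures from the right. The step-size is $h\in(0,1)$, and $\phi_h$ is the density of $N(0,hI_d)$. The positive constants $C,c,m$ may change from line to line, but never depend on $h$, the initial point or the time indices.

For a family of signed kernels or measures $\Lambda$ we write $\Lambda\preceq\varepsilon$ if for every $p$ there are $C,m$ such that
\[
\|\Lambda(x,\cdot)\|_p\le C\varepsilon\, w(x)^m\qquad\text{for all }x\in\cO .
\]
If $\Lambda_1\preceq\varepsilon_1$ and $\Lambda_2\preceq\varepsilon_2$, then $\Lambda_1\Lambda_2\preceq\varepsilon_1\varepsilon_2$. We use this only for a bounded number of factors.

\section{Skew-symmetric schemes}\label{sec:scheme}

\subsection{The scheme and its transition kernel}
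Consider the equation
\begin{equation}\label{eq:sde}
\mathrm{d}Y_t=\mu(Y_t)\dd t+\sigma(Y_t)\dd W_t,\qquad Y_0=x\in\cO,
\end{equation}
with invertible $d\times d$ volatility, generator $L$ and semigroup $P_t$. Put $\Psi=\sigma^{-1}\mu$. Given $X^n=x$, the scheme of \cite{source} draws $\xi\sim N(0,hI_d)$ and then independent signs $b_i$, with $b_i=1$ with probability $q_i(x,\xi)$. It moves to
\[
X^{n+1}=x+\sigma(x)\zeta,\qquad \zeta=b*\xi:=(b_1\xi_1,\dots,b_d\xi_d).
\]
The flipping probabilities satisfy $q_i(x,0)=\frac12$ and $\partial_{\xi_i}q_i(x,0)=\frac12\Psi_i(x)$. If the chain leaves $\cO$ it is killed, and test functions are then given the value zero. The transition kernel is
\begin{equation}\label{eq:Q}
Qf(x)=\int f(x+\sigma(x)\xi)\,J(x,\xi,h)\,\phi_h(\xi)\dd\xi ,
\end{equation}
where in this case $J$ does not depend on $h$:
\begin{equation}\label{eq:J}
J(x,\xi,h)=\sum_{b\in\{\pm1\}^d}\prod_{i=1}^d\Big(\tfrac12+b_i\big(q_i(x,b*\xi)-\tfrac12\big)\Big).
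\end{equation}

\begin{example}[CDF flips]\label{ex:cdf}
Let $F:\R\to(0,1)$ be a smooth symmetric distribution function with bounded derivatives and $F'(0)>0$. Take $q_i(x,\xi)=F(\xi_i\Psi_i(x)/2F'(0))$. Then $J=\prod_i2q_i$ lies in $(0,2^d)$, and
\begin{equation}\label{eq:beta}
\E_x[\zeta_i]=\sqrt h\,\beta\big(\sqrt h\,\Psi_i(x)\big),\qquad \beta(u):=\E\big[\nu\big(2F(u\nu/2F'(0))-1\big)\big],\quad\nu\sim N(0,1).
\end{equation}
The function $\beta$ is odd and nondecreasing, with $\beta'(0)=1$ and $\beta(\infty)=\sqrt{2/\pi}$. Logistic $F$, $\mu=-\nabla U$ and $\sigma=\sqrt2I_d$ give the unadjusted Barker algorithm for the target density proportional to $e^{-U}$.
\end{example}

\subsection{Assumptions and main results}

\begin{assumption}[Coefficients]\label{A1}
The entries of $\mu$, $\sigma$ and $\sigma^{-1}$ belong to $C^\infty_w$.
\end{assumption}

\begin{assumption}[Moments]\label{A2}
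The solution of \eqref{eq:sde} stays in $\cO$ for all time, and $P_t\preceq1$ for $t\in[0,1]$. That is, for every $p$ there are $C,m$ with $\E_x[w(Y_t)^p]\le Cw(x)^m$ for $t\le1$.
\end{assumption}

By the Markov property this bound extends to any bounded time interval.

\begin{assumption}[Scheme]\label{A3}
The kernel has the form \eqref{eq:Q}, where $J\ge0$ is smooth on $\cO\times\R^d\times[0,1]$ and
\[
\int J(x,\xi,h)\phi_h(\xi)\dd\xi=1,\qquad J(x,0,0)=1,\qquad\nabla_\xi J(x,0,0)=\Psi(x).
\]
There are $C_0,m_0$ such that for every multi-index $\alpha$ we have $|\partial^\alpha J|\le C_\alpha w(x)^{m_\alpha}\exp(C_0w(x)^{m_0}|\xi|)$.
\end{assumption}

\begin{remark}
\begin{enumerate}
\item By \eqref{eq:J}, Assumption \ref{A3} holds for every skew-symmetric scheme whose $q_i$ are smooth with each derivative bounded by some $C(w(x)+|\xi|)^m$. This includes all CDF flips. It also holds for the Euler--Maruyama scheme with drift $\mu_h=\mu$, or with the tamed drift $\mu_h=\mu/(1+h^2|\mu|^2)^{1/2}$. There $J=\exp(\xi\cdot\sigma^{-1}\mu_h-\frac h2|\sigma^{-1}\mu_h|^2)$.
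\item Assumption \ref{A2} holds if $Lw^p\le C_pw^p$ for all $p\geq 1$. An example is $w=\br x$ with $x\cdot\mu(x)\le C\br x^2$ and $|\sigma(x)|\le C\br x$, which follows from the conditions of \cite{source}.
\item Other weights allow exponential growth and boundary singularities. Geometric Brownian motion is covered by $\cO=(0,\infty)$ and $w=x+1/x$. The Poisson random effects model is covered by Corollary \ref{cor:barker}. Both are simulated in \cite{source} but lie outside the theory there.
\item In two respects we ask for more than the formal hypotheses of \cite{source}. We take the $q_i$ smooth rather than $C^4$, and we bound the growth of $\sigma^{-1}$. The second requirement is automatic for uniformly elliptic equations.
\end{enumerate}
\end{remark}

Our results can be summarised as follows.

\begin{result}
Under Assumptions \ref{A1}--\ref{A3} alone, the scheme has order one in total variation on bounded time intervals (Theorem \ref{thm:weak}).
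\end{result}

\begin{result}
For skew-symmetric schemes this extends to all measurable test functions of polynomial growth if $|\sigma(x)|\le C\br x^\gamma$ with $\gamma<1$ (Theorem \ref{thm:weak}). It does not extend to $\gamma=1$ (Theorem \ref{thm:diverge}).
\end{result}

\begin{result}
For a mixing diffusion, the bound is uniform in time and the equilibrium bias has an expansion to all orders exactly when little mass escapes (Theorem \ref{thm:long}). A Lyapunov condition ensures this (Theorem \ref{thm:stable}).
\end{result}

\begin{result}
The unadjusted Barker algorithm can be transient at every step-size for a strongly log-concave target (Theorem \ref{thm:transient}).
\end{result}

\section{Weak convergence to the diffusion}\label{sec:weak}

We begin with the regularity of the semigroup. For elliptic equations the following statement removes all monotonicity and Lipschitz conditions from \cite[Theorem 3.1]{source}.

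\begin{theorem}[Regularity of the semigroup]\label{thm:reg}
Let Assumptions \ref{A1} and \ref{A2} hold. Fix $T>0$, $p\ge0$ and integers $k,l\ge0$. If $f\in C^l_w$, then
\begin{equation}\label{eq:reg}
|\nabla^kP_tf(x)|\le Ct^{-(k-l)_+/2}w(x)^m,\qquad 0<t\le T .
\end{equation}
For $l=0$ this holds uniformly over measurable $f$ with $|f|\le w^p$. The transition density $\mathsf p_t$ satisfies
\begin{equation}\label{eq:dens}
\int w(y)^p|\nabla_y^k\mathsf p_t(x,y)|\dd y\le Ct^{-k/2}w(x)^m,\qquad0<t\le T .
\end{equation}
\end{theorem}

\begin{proof}
See Appendix \ref{app:reg}.
\end{proof}

We compare the scheme with an auxiliary chain that follows the scheme where $w$ is below a small power of $1/h$, and follows the exact diffusion elsewhere.

\begin{proposition}[Comparison chain]\label{prop:comp}
Let Assumptions \ref{A1}--\ref{A3} hold and fix $T\in[1,\infty)$. There are Markov kernels $\tQ=\tQ_h$ on $\cO$ with the following properties for $1\le n\le T/h$.
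\begin{enumerate}
\item $\tQ^n\preceq1$ and $\tQ^n-P_{nh}\preceq h/(nh\wedge1)$.
\item For every $M$, $\|Q^n(x,\cdot)-\tQ^n(x,\cdot)\|_0\le Cnh^Mw(x)^m$.
\item For every $f\in C^3_w$, $|\tQ^nf-P_{nh}f|\le Chw^m$.
\end{enumerate}
Under Assumption \ref{A4} below, parts 1 and 2 also hold with $T=\infty$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:comp}.
\end{proof}

\begin{theorem}[Order one without monotonicity]\label{thm:weak}
Let Assumptions \ref{A1}--\ref{A3} hold, and fix $T>0$ and $p\ge0$. The following hold for all $h\in(0,1)$, $x\in\cO$ and $1\le n\le T/h$.
\begin{enumerate}
\item Uniformly over measurable $f$ with $|f|\le(w\wedge h^{-1})^p$,
\begin{equation}\label{eq:main}
\big|\E_x[f(X^n)]-\E_x[f(Y_{nh})]\big|\le Cw(x)^m\frac h{nh\wedge1}.
\end{equation}
In particular, the right-hand side bounds $\|Q^n(x,\cdot)-P_{nh}(x,\cdot)\|_0$.
\item For $f\in C^3_w$, we have $|\E_x[f(X^n);\,w(X^n)\le h^{-1}]-\E_x[f(Y_{nh})]|\le Cw(x)^mh$.
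\item The truncations at $h^{-1}$ can be removed from both statements, for all $p$ and $f$, if and only if for every $r$ there are $C,m$ such that
\begin{equation}\label{eq:crude}
\E_x[w(X^n)^r]\le Ch^{-m}w(x)^m,\qquad n\le T/h .
\end{equation}
In that case the moments of the scheme are bounded uniformly in $h$. Condition \eqref{eq:crude} holds for skew-symmetric schemes whenever $w=\br x$ and $|\sigma(x)|\le C\br x^\gamma$ for some $\gamma\in[0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Lambda=Q^n(x,\cdot)-\tQ^n(x,\cdot)$. By Proposition \ref{prop:comp}.2, $\|\Lambda\|_0\le Ch^Mw(x)^m$ for every $M$. So $\tQ^n$ may replace $Q^n$ for any test function bounded by a power of $h^{-1}$. Part 1 then follows from Proposition \ref{prop:comp}.1. Part 2 follows from Proposition \ref{prop:comp}.3 and the bound $\tQ^n(|f|\one_{w>1/h})\le h\tQ^n(|f|w)$.

The Cauchy--Schwarz inequality gives
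\begin{equation}\label{eq:CS}
\|\Lambda\|_p^2\le\|\Lambda\|_0\|\Lambda\|_{2p}.
\end{equation}
Thus \eqref{eq:crude} implies $\Lambda\preceq h$, and no truncation is needed. Conversely, \eqref{eq:main} for $f=w^p$ bounds the moments uniformly in $h$, which implies \eqref{eq:crude}.

Finally, for a skew-symmetric scheme $|\zeta|=|\xi|$. If $|\sigma(x)|\le C\br x^\gamma$, concavity of $z\mapsto z^{1-\gamma}$ gives
\[
(1+|X^{n+1}|)^{1-\gamma}\le(1+|X^n|)^{1-\gamma}+C|\xi^n|,
\]
where $\xi^n$ is the Gaussian variable drawn at that step. Summing over at most $T/h$ steps proves \eqref{eq:crude}.
\end{proof}

\begin{remark}[The order is optimal]
Take $d=1$, $\mu=\sigma=1$ and CDF flips. The increments are independent, with $\E[\cos\zeta]=e^{-h/2}$ and $\E[\sin\zeta]=h+O(h^2)$. At a fixed time $t=nh$ we therefore have $|\E[e^{iX^n}]|=e^{-t/2}(1+th/2+O(h^2))$, whereas $|\E[e^{iY_t}]|=e^{-t/2}$. The total variation error is thus at least $ch$ for small $h$.
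\end{remark}

The condition $\gamma<1$ cannot be relaxed either.

\begin{theorem}[Divergence for linearly growing volatility]\label{thm:diverge}
On $\R^2$ let
\[
\mu(x)=\begin{pmatrix}0\\3\br{x_1}\end{pmatrix},\qquad\sigma(x)=\begin{pmatrix}2\br{x_1}&-\br{x_1}\\1&1\end{pmatrix},\qquad X^0=Y_0=(1,0).
\]
The matrix $\sigma^{-1}$ is bounded, as are all derivatives of $\mu$ and $\sigma$ of positive order. Use CDF flips with $F$ concave on $[0,\infty)$, for instance logistic or Gaussian. Then the first coordinate of $Y_t$ has mean $1$ for all $t$, while for each $T>0$ and all sufficiently small $h$,
\[
\E\big[X_1^{\lfloor T/h\rfloor}\big]\ge\exp\big(T/(5\sqrt h)\big).
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:diverge}.
\end{proof}

\begin{remark}
This example satisfies the hypotheses of \cite[Lemma C.2 and Theorem 3.2]{source}, and with Gaussian flips those of \cite[Theorem 1]{pathwise}. It contradicts their conclusions. Both theorems rely on the moment bound of that lemma, whose proof requires the one-step growth of moments to be $O(h)$ uniformly in space. Where $\sqrt h\,\Psi$ is large the function $\beta$ saturates, and the growth can be of order $\sqrt h$. Theorem \ref{thm:weak}.3 restores the moment bound for sublinear volatility. As for the Euler scheme \cite{HJK}, the divergence is caused by rare events, which is why Theorem \ref{thm:weak}.1 still applies.
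\end{remark}

\section{Long-time behaviour}\label{sec:long}

\subsection{Time-uniform error and bias at equilibrium}
We make a weak mixing assumption on the diffusion. Reversibility is not required.

\begin{assumption}[Mixing]\label{A4}
The diffusion has an invariant probability measure $\pi$ with $\|\pi\|_p<\infty$ for all $p$. With $\Pi(x,\cdot):=\pi$, we have $P_t-\Pi\preceq(1+t)^{-1}$ for $t\ge0$.
\end{assumption}

The one-step expansion of the scheme involves the differential operators
\begin{equation}\label{eq:Ak}
\cA_ku(x)=\frac1{k!}\Big(\partial_h+\frac12\Delta_\xi\Big)^k\big[u(x+\sigma(x)\xi)J(x,\xi,h)\big]\Big|_{\xi=0,\,h=0}.
\end{equation}
The operator $\cA_k$ has order at most $2k$ and coefficients in $C^\infty_w$, and we will see that $\cA_1=L$. A star denotes the formal adjoint for Lebesgue measure. Let $\rho_0$ be the density of $\pi$. In Appendix \ref{app:long} we construct smooth functions $\rho_k$, with $\|\rho_k\|_p<\infty$ for all $p$, such that
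\begin{equation}\label{eq:rho}
L^*\rho_k=-\sum_{j=2}^{k+1}\cA_j^*\rho_{k+1-j},\qquad\int\rho_k=0\qquad(k\ge1).
\end{equation}
Put $\pi^{[K]}=\sum_{k=0}^Kh^k\rho_k$.

\begin{theorem}[Escape of mass is the only obstruction]\label{thm:long}
Let Assumptions \ref{A1}--\ref{A3} and \ref{A4} hold, and write $\mathcal E_n(x)=\|Q^n(x,\cdot)-P_{nh}(x,\cdot)\|_0$. For every $M$ and all $n\ge1$,
\begin{equation}\label{eq:poly}
\mathcal E_n(x)\le Cw(x)^m\Big(\frac h{nh\wedge1}+nh^M\Big).
\end{equation}
Now fix $K\ge0$. For every sufficiently small $\delta>0$, the following hold with $\cG=\{w\le h^{-\delta}\}$.
\begin{enumerate}
\item For all $n\ge1$,
\[
\Pb_x(X^n\notin\cG)-Cw(x)^mh\le\mathcal E_n(x)\le Cw(x)^m\frac h{nh\wedge1}+C\sup_{k\ge0}\Pb_x(X^k\notin\cG).
\]
\item Every invariant probability measure $\pi_h$ of $Q$ satisfies
\[
\pi_h(\cG^c)-Ch^{K+1}\le\|\pi_h-\pi^{[K]}\|_0\le C\pi_h(\cG^c)+Ch^{K+1}.
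\]
\item Fix $x_*\in\cO$, and let $h$ be small enough that $x_*\in\cG$. Let $\widehat X$ follow the scheme, except that it restarts at $x_*$ whenever a step would land outside $\cG$. Then for all $n\ge1$,
\[
\|\Pb_x(\widehat X^n\in\cdot)-P_{nh}(x,\cdot)\|_0\le Cw(x)^m\frac h{nh\wedge1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:long}.
\end{proof}

Thus the unmodified scheme has order one up to time $h^{-M}$ for every $M$. The restarted scheme has order one for all time, with no stability hypothesis.

\subsection{A condition for stability}
Far from the origin a skew-symmetric scheme may see only the signs of the $\Psi_i$. This suggests asking for a Lyapunov function that decreases along each column of $\sigma$ separately.

\begin{assumption}\label{A5}
We have $\cO=\R^d$, the volatility is bounded, and the scheme uses CDF flips. There is a $C^2$ function $V\ge1$ with $V\le Cw^m$, $w\le CV^m$ and $|\nabla^2V|\le C(1+|\nabla V|)$. Outside a compact set, $v:=\sigma^\top\nabla V$ satisfies:
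\begin{enumerate}
\item $v_i(x)\Psi_i(x)\le0$ for every $i$;
\item for some index $i(x)$, $|v_{i(x)}(x)|\ge c(1+|\nabla V(x)|)$, and $|\Psi_{i(x)}(x)|\to\infty$ as $|x|\to\infty$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Uniform order one and bias to all orders]\label{thm:stable}
Let Assumptions \ref{A1} and \ref{A5} hold. Then so do Assumptions \ref{A2} and \ref{A4}. For all $p,K\ge0$ there are $C,m,h_0$ such that for $h<h_0$ the scheme has a unique invariant probability measure $\pi_h$, and
\[
\|Q^n(x,\cdot)-P_{nh}(x,\cdot)\|_p\le Cw(x)^m\frac h{nh\wedge1}\quad(n\ge1),\qquad\quad\Big\|\pi_h-\sum_{k=0}^Kh^k\rho_k\Big\|_p\le Ch^{K+1}.
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:stable}.
\end{proof}

\begin{corollary}\label{cor:barker}
Let Assumption \ref{A1} hold on $\R^d$ and use CDF flips. Theorem \ref{thm:stable} applies in each of the following cases.
\begin{enumerate}
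\item The weight is $\br x$, the volatility is diagonal with entries between two positive constants, and for each $i$ we have $\operatorname{sign}(x_i)\mu_i(x)\to-\infty$ as $|x|\to\infty$ subject to $|x_i|>|x|_\infty/2$.
\item We have $\mu=-\nabla U$ and $\sigma=\sqrt2I_d$, the weight is $1+U-\min U$, and
\[
|\nabla^2U|\le C(1+|\nabla U|),\qquad|\nabla U(x)|\to\infty\quad\text{as }|x|\to\infty .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In case 2 take $V=w$, so that $v=-2\Psi$. In case 1, let $\theta$ be smooth, even and convex, with $\theta=0$ on $[-\frac12,\frac12]$ and $\theta(1)=1$. For $x\ne0$ define $V_0(x)>0$ by $\sum_i\theta(x_i/V_0(x))=1$. This function is smooth, homogeneous of degree one and at least $|x|_\infty$. Hence $|\nabla V_0|$ is bounded above and away from zero, and $\nabla^2V_0$ is bounded at infinity. Moreover $\partial_iV_0$ is a positive multiple of $\theta'(x_i/V_0)$. It therefore vanishes unless $|x_i|>|x|_\infty/2$, and has the sign of $x_i$ when it is nonzero. Take $V=V_0$ for large $|x|$, and let $i(x)$ maximise $|\partial_iV|$.
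\end{proof}

\begin{remark}
Case 1 consists of the conditions on $\mu$ and $\sigma$ in \cite[Assumption 4.1]{source}. Compared with \cite[Theorem 4.2]{source}, we obtain all orders of the expansion, for measurable observables and without reversibility. The Hessian bound in case 2 is the generalised smoothness condition of \cite{ZHSJ}. It covers every nondegenerate Gaussian target, including strongly correlated ones for which case 1 fails. It also covers the Poisson random effects posterior of \cite[Section 5.2]{source}. There $U$ is a strongly convex quadratic plus positive multiples of exponentials of coordinates, so $|x|$ and each exponential are bounded by $C(1+|\nabla U|)$.
\end{remark}

\subsection{Transience for a strongly log-concave target}
Some stability condition is needed, and strong convexity is not enough. The mechanism below is related to the failure of sign descent for non-smooth convex functions \cite{KRSJ}.

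\begin{theorem}[Transience]\label{thm:transient}
There is $U\in C^\infty_P(\R^3)$ with $\nabla^2U\ge I_3$ such that, for $\mu=-\nabla U$, $\sigma=\sqrt2I_3$, any CDF flips, every $h>0$ and every initial point, $|X^n|\to\infty$ almost surely. In particular, the unadjusted Barker algorithm for this target has no invariant probability measure at any step-size, and $\mathcal E_n(x)\to2$ as $n\to\infty$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:transient}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
On bounded time intervals, ellipticity and finite moments of the diffusion give order one in total variation. The extension to unbounded observables or to unbounded time holds exactly when the tails of the scheme are controlled, and each extension can fail for equations with otherwise very good properties.

We have not tracked the dependence on the dimension, minimised the smoothness assumptions, or optimised the short-time factor in \eqref{eq:main}. Theorem \ref{thm:stable} concerns small step-sizes and does not assert a geometric rate of convergence to $\pi_h$. We also leave open whether the conclusion of Theorem \ref{thm:transient} can hold in dimension two.

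\begin{thebibliography}{99}
\bibitem{ACO} L. Angeli, D. Crisan and M. Ottobre. Uniform in time convergence of numerical schemes for stochastic differential equations via strong exponential stability: Euler methods, split-step and tamed schemes. arXiv:2303.15463.
\bibitem{BR} V. Bally and C. Rey. Approximation of Markov semigroups in total variation distance. \emph{Electron. J. Probab.} 21, 2016.
\bibitem{BT} V. Bally and D. Talay. The law of the Euler scheme for stochastic differential equations I. \emph{Probab. Theory Related Fields} 104:43--60, 1996.
\bibitem{BH} N. Bou-Rabee and M. Hairer. Nonasymptotic mixing of the MALA algorithm. \emph{IMA J. Numer. Anal.} 33:80--110, 2013.
\bibitem{DF} A. Debussche and E. Faou. Weak backward error analysis for SDEs. \emph{SIAM J. Numer. Anal.} 50:1735--1752, 2012.
\bibitem{DFG} R. Douc, G. Fort and A. Guillin. Subgeometric rates of convergence of $f$-ergodic strong Markov processes. \emph{Stochastic Process. Appl.} 119:897--923, 2009.
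\bibitem{HHJ} M. Hairer, M. Hutzenthaler and A. Jentzen. Loss of regularity for Kolmogorov equations. \emph{Ann. Probab.} 43:468--527, 2015.
\bibitem{HJ} M. Hutzenthaler and A. Jentzen. On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with nonglobally monotone coefficients. \emph{Ann. Probab.} 48:53--93, 2020.
\bibitem{HJK} M. Hutzenthaler, A. Jentzen and P. E. Kloeden. Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients. \emph{Proc. R. Soc. A} 467:1563--1576, 2011.
\bibitem{IK} K. Ichihara and H. Kunita. A classification of the second order degenerate elliptic operators and its probabilistic characterization. \emph{Z. Wahrsch. Verw. Gebiete} 30:235--254, 1974.
\bibitem{source} Y. Iguchi, S. Livingstone, N. N\"usken, G. Vasdekis and R.-Y. Zhang. Skew-symmetric schemes for stochastic differential equations with non-Lipschitz drift: an unadjusted Barker algorithm. arXiv:2405.14373.
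\bibitem{pathwise} Y. Iguchi, S. Livingstone, G. Vasdekis and R.-Y. Zhang. Pathwise skew-symmetric discretisation for SDEs with superlinear drift. arXiv:2607.17735.
\bibitem{JM} T. Johnston and P. Monmarch\'e. A Lyapunov-tamed Euler method for singular SDEs. arXiv:2601.16878.
\bibitem{KRSJ} S. P. Karimireddy, Q. Rebjock, S. Stich and M. Jaggi. Error feedback fixes SignSGD and other gradient compression schemes. In \emph{ICML}, 2019.
\bibitem{KM} V. Konakov and E. Mammen. Edgeworth type expansions for Euler schemes for stochastic differential equations. \emph{Monte Carlo Methods Appl.} 8:271--285, 2002.
\bibitem{Kopec} M. Kopec. Weak backward error analysis for overdamped Langevin processes. \emph{IMA J. Numer. Anal.} 35:583--614, 2015.
\bibitem{LMY} X. Li, Y. Mo and H. Yang. Tamed Euler--Maruyama method for SDEs with non-globally Lipschitz drift and multiplicative noise. arXiv:2505.03104.
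\bibitem{Lieberman} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{LZ} S. Livingstone and G. Zanella. The Barker proposal: combining robustness and efficiency in gradient-based MCMC. \emph{J. R. Stat. Soc. Ser. B} 84:496--523, 2022.
\bibitem{kTULA} I. Lytras, S. Sabanis and Y. Zhang. kTULA: a Langevin sampling algorithm with improved KL bounds under super-linear log-gradients. Preprint, 2025.
\bibitem{MeynT} S. P. Meyn and R. L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Second edition, Cambridge University Press, 2009.
\bibitem{MT} G. N. Milstein and M. V. Tretyakov. Numerical integration of stochastic differential equations with nonglobally Lipschitz coefficients. \emph{SIAM J. Numer. Anal.} 43:1139--1154, 2005.
\bibitem{RT} G. O. Roberts and R. L. Tweedie. Exponential convergence of Langevin distributions and their discrete approximations. \emph{Bernoulli} 2:341--363, 1996.
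\bibitem{TT} D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8:483--509, 1990.
\bibitem{WZZ} X. Wang, Y. Zhao and Z. Zhang. Weak error analysis for strong approximation schemes of SDEs with super-linear coefficients. \emph{IMA J. Numer. Anal.} 44:3153--3185, 2024.
\bibitem{ZHSJ} J. Zhang, T. He, S. Sra and A. Jadbabaie. Why gradient clipping accelerates training: a theoretical justification for adaptivity. In \emph{ICLR}, 2020.
\bibitem{ZWZ} Y. Zhao, X. Wang and Z. Zhang. Weak error analysis for strong approximation schemes of SDEs with super-linear coefficients II: finite moments and higher-order schemes. arXiv:2406.14065.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:reg}}\label{app:reg}

The statements of Theorem \ref{thm:reg} and Propositions \ref{prop:comp} and \ref{prop:key} are unchanged if $w$ is replaced by $Aw^r$ with $A,r\ge1$. In their proofs we take $A$ and $r$ so large that
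\[
w\ge8,\qquad|\nabla(1/w)|\le\tfrac12,\qquad|\mu|+|\sigma|+|\sigma^{-1}|+|\nabla\sigma|\le w,
\]
and that the exponential factor in Assumption \ref{A3} is at most $e^{w|\xi|}$. Extended by zero outside $\cO$, the function $1/w$ is then $\frac12$-Lipschitz. So the ball $B_x:=B(x,1/w(x))$ has closure in $\cO$, and $w(x)/2\le w\le2w(x)$ on it. Let $\eta_x\in C_c^\infty(B_x)$ take values in $[0,1]$, equal $1$ on $B(x,1/2w(x))$, and satisfy $|\nabla^j\eta_x|\le C_jw(x)^j$. Assumption \ref{A2} and the Burkholder--Davis--Gundy inequality give, for each $r\ge1$,
\begin{equation}\label{eq:incr}
\E_x[|Y_s-x|^r]\le Cs^{r/2}w(x)^m,\qquad s\le T .
\end{equation}

By local ellipticity, the diffusion has a smooth transition density solving the forward equation, and $P_tf$ is a smooth solution of the backward equation for $t>0$ and bounded measurable $f$ (see e.g.\ \cite{IK}). Truncation and the next lemma extend the latter statement to $|f|\le w^p$.

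We use the following classical interior estimate. Let $k\ge1$, and let $v$ be a smooth solution of $\partial_sv=\mathcal Lv+g$ on $(-1,0]\times B(0,1)$. Suppose that $g$ and the coefficients of the second-order operator $\mathcal L$ do not depend on time, and that the leading coefficient matrix is at least $\frac14I_d$. Then
\begin{equation}\label{eq:classical}
\max_{j\le k}|\nabla^jv(0,0)|\le C\big(\|v\|_{L^1}+\|g\|_{C^{k-1}}\big),
\end{equation}
where $C$ depends only on $d$, $k$ and a bound for the $C^{k+1}$ norms of the coefficients. This combines the local maximum principle with the interior $L^q$ estimates \cite[Chapter VII]{Lieberman}, applied to $v$ and its derivatives, and Sobolev embedding.

\begin{lemma}\label{lem:int}
Let $\mathcal L\in\{L,L^*\}$, $k\ge1$ and $\tau\in(0,1]$. Let $v$ be a smooth solution of $\partial_sv=\mathcal Lv+g$ on $(t-\tau,t]\times\cO$, with $g$ independent of time. With $B=B_x\cap B(x,\sqrt\tau)$,
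\[
\max_{j\le k}|\nabla^jv(t,x)|\le Cw(x)^m\tau^{-k/2}\Big(\tau^{-1-d/2}\int_{t-\tau}^t\!\int_B|v|+\max_{j<k}\sup_B|\nabla^jg|\Big).
\]
\end{lemma}

\begin{proof}
Put $r=c\sqrt\tau\,w(x)^{-m_1}$ with $c\le1$ and $m_1\ge2$, and consider $v(t+r^2s,x+r\sigma(x)z)$ on the unit cylinder. The spatial argument lies in $B$. The leading coefficient of the transformed operator equals $\frac12I_d$ at $z=0$. Its derivatives of orders $1,\dots,k+1$, and the $C^{k+1}$ norms of the lower-order coefficients, are at most $Crw(x)^{m_2}$ for some $m_2$ independent of $m_1$. For $m_1\ge m_2$ and small $c$, estimate \eqref{eq:classical} therefore applies with a constant independent of $x$ and $\tau$. Changing variables back costs the displayed powers of $\tau$ and a power of $w(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The case $k=0$ is Assumption \ref{A2}, so let $k\ge1$ and $\tau=(t\wedge1)/2$. For $l=0$, apply Lemma \ref{lem:int} to $P_sf$ and use $|P_sf|\le Cw^m$.

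For \eqref{eq:dens}, apply the lemma to $\mathsf p_s(x,\cdot)$ at the point $y$, multiply by $w(y)^p$ and integrate in $y$. If $z$ lies in the ball attached to $y$, then $|y-z|\le\sqrt\tau$ and $w(y)\le2w(z)$. Fubini's theorem thus gives the bound $C\tau^{-1-k/2}\int_{t-\tau}^t\E_x[w(Y_s)^m]\dd s$, as required.

Now let $l\ge1$. For $g\in C_c^\infty(\cO)$ we have $LP_tg=P_tLg$. Applying Lemma \ref{lem:int} to this time-independent equation gives, by induction on $k$,
\begin{equation}\label{eq:smooth}
|\nabla^kP_tg(y)|\le Cw(y)^m\max_{j\le k}\sup|L^jg| .
\end{equation}
Fix $x$, and let $g$ be $\eta_x$ times the Taylor polynomial of $f$ at $x$ of degree $l-1$. Then \eqref{eq:smooth} gives $|\nabla^kP_tg(x)|\le Cw(x)^m$. Also
\[
|f(z)-g(z)|\le Cw(x)^mw(z)^m|z-x|^l\qquad(z\in\cO),
\]
by Taylor's theorem if $|z-x|\le1/2w(x)$, and trivially otherwise. By \eqref{eq:incr} and the Cauchy--Schwarz inequality, $|P_s(f-g)|\le Cw(x)^mt^{l/2}$ on $B_x\cap B(x,\sqrt\tau)$ for $s\le t$. Lemma \ref{lem:int} now yields $|\nabla^kP_t(f-g)(x)|\le Cw(x)^mt^{(l-k)/2}$, which proves \eqref{eq:reg}.
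\end{proof}

\section{Proof of Proposition \ref{prop:comp}}\label{app:comp}

Let $a\in(0,\frac1{16}]$, to be chosen later, and put $G=\{w\le h^{-a}\}$. Write $P=P_h$ and define
\[
Q^\circ f(x)=\one_G(x)\int_{|\xi|\le h^{1/4}}f(x+\sigma(x)\xi)J(x,\xi,h)\phi_h(\xi)\dd\xi,
\]
\[
\kappa=1-Q^\circ1,\qquad\tQ=Q^\circ+\kappa P,\qquad D=\tQ-P .
\]
On $G$ we have $h^{1/4}\le w^{-4}$. Hence in the integral $w(x)|\xi|\le1$ and $|\sigma(x)\xi|\le1/2w(x)$. In particular $\tQ$ is a Markov kernel on $\cO$, and $\tQ\preceq1$. Note that $D1=0$, and that $D(x,\cdot)=0$ for $x\notin G$. For every $M$,
\begin{equation}\label{eq:kappa}
\kappa\le Ch^Mw^m .
\end{equation}
On $G$ this is a Gaussian tail bound, since $w\sqrt h\le1$, and the constants do not depend on $a$. Off $G$ it follows from $1\le h^Mw^{M/a}$.

\subsection{One-step estimates}
For fixed $x$ and smooth $u$, Taylor expansion in $(\xi,h)$ shows that $Q^\circ u(x)$ has the asymptotic expansion $\sum_kh^k\cA_ku(x)$ as $h\to0$. Taking $u=1$ and using \eqref{eq:kappa} gives $\cA_k1=0$ for $k\ge1$. Assumption \ref{A3} gives $\cA_0u=u$ and $\cA_1u=Lu+(\cA_11)u$, so $\cA_1=L$.

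\begin{lemma}\label{lem:back}
For each $p\ge0$ there are $C,m$, independent of $a$, with the following properties.
\begin{enumerate}
\item $\|D(x,\cdot)\|_p\le Ch^{1/2}w(x)^m$.
\item Let $l\in\{1,2\}$. If $|u|\le Aw^p$ on $\cO$ and $|\nabla^ju|\le A$ on $B_x$ for $j\le2l$, then $|Du(x)|\le CAh^lw(x)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x\in G$. By \eqref{eq:kappa} it suffices to estimate $Q^\circ-P$.

For part 1, let $\gamma_s$ be the density of $N(x,s\sigma\sigma^\top(x))$ and put $g_s=\eta_x\gamma_s$. Since $|J-1|\le Cw(x)^m(|\xi|+h)$ for $|\xi|\le h^{1/4}$, a Gaussian tail bound gives $\|Q^\circ(x,\cdot)-g_h\|_p\le Ch^{1/2}w(x)^m$. Next, $\gamma_s$ solves the heat equation with coefficients frozen at $x$. Therefore
\[
|(\partial_s-L^*)g_s(y)|\le Cw(x)^m\one_{B_x}(y)\big(|y-x||\nabla^2\gamma_s(y)|+|\nabla\gamma_s(y)|+\gamma_s(y)\big),
\]
and the integral of the right-hand side is at most $Cw(x)^ms^{-1/2}$. For $f\in C_c^\infty(\cO)$ with $|f|\le w^p$, differentiating $s\mapsto\int g_sP_{h-s}f$ gives
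\[
\Big|\int g_hf-Pf(x)\Big|=\Big|\int_0^h\!\!\int\big((\partial_s-L^*)g_s\big)P_{h-s}f\dd y\dd s\Big|\le Ch^{1/2}w(x)^m .
\]
Taking the supremum over $f$ proves part 1.

For part 2, split $u=\eta_xu+(1-\eta_x)u$. The second term contributes nothing to $Q^\circ u(x)$. Its contribution to $Pu(x)$ is at most
\[
A\,\E_x\big[w(Y_h)^p;\,|Y_h-x|\ge1/2w(x)\big]\le CAh^2w(x)^m,
\]
by \eqref{eq:incr} with $r=8$. Applying Dynkin's formula $l$ times gives
\[
P(\eta_xu)(x)=\sum_{k<l}h^kL^ku(x)+O(Ah^lw(x)^m).
\]
The same expansion holds for $Q^\circ u(x)$. To see this, expand $J$ in $h$ to degree $l-1$, and expand the coefficient of $h^j$ in $u(x+\sigma(x)\xi)J$ in $\xi$ to degree $2(l-j)-1$. Odd powers of $\xi$ integrate to zero. The truncated even Gaussian moments differ from the full ones by $O(h^2)$, and $\cA_1=L$.
\end{proof}

We also need the corresponding expansion for densities. Put $|\rho|_{k,p}=\sum_{|\alpha|\le k}\int w^p|\partial^\alpha\rho|$, and let $\cS$ be the space of smooth functions on $\cO$ for which all these norms are finite.

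\begin{lemma}\label{lem:forw}
For all $p,K\ge0$ there are $C,m$, which may depend on $a$, such that for $\rho\in\cS$,
\[
\Big\|\rho\tQ-\sum_{k=0}^Kh^k\cA_k^*\rho\Big\|_p\le Ch^{K+1}|\rho|_{2K+2,m},\qquad\|\rho D\|_p\le Ch^2|\rho|_{4,m}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The function $(1-\chi(h^aw))\rho$ is supported where $w\ge h^{-a}/2$, so its $|\cdot|_{k,p}$ norm is at most $Ch^M|\rho|_{k,m}$ for any $M$. We may therefore assume that $\rho$ is supported in $G$. By \eqref{eq:kappa} we may also replace $\tQ$ by $Q^\circ$.

For $|\xi|\le h^{1/4}$ let $\Phi_\xi(x)=x+\sigma(x)\xi$ on the open set $G'=\{w<2h^{-a}\}$. There $|\xi|\le16w^{-4}$, so $|\nabla\Phi_\xi-I_d|\le\frac12$ and $\Phi_\xi(x)\in B_x$. The map is injective. Indeed, if $\Phi_\xi(x)=\Phi_\xi(x')$ with $w(x)\ge w(x')$, then $|x-x'|\le2w(x)|\xi|<1/w(x)$. So $x'\in B_x$, and
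\[
|x-x'|=|(\sigma(x)-\sigma(x'))\xi|\le2w(x)|\xi||x-x'|\le\tfrac12|x-x'| .
\]
Hence, for $s\in[0,1]$, the image of the measure $\rho(x)J(x,\xi,s)\dd x$ under $\Phi_\xi$ has density
\[
H(y,\xi,s)=\frac{\rho(x)J(x,\xi,s)}{\det\nabla\Phi_\xi(x)}\Big|_{x=\Phi_\xi^{-1}(y)},
\]
which is smooth when extended by zero. The measure $\rho Q^\circ$ has density $\int_{|\xi|\le h^{1/4}}H(y,\xi,h)\phi_h(\xi)\dd\xi$.

The $\xi$-derivative of $\Phi_\xi^{-1}(y)$ is $-(\nabla\Phi_\xi)^{-1}\sigma$, evaluated at $\Phi_\xi^{-1}(y)$. The chain rule and a change of variables back to $x$ therefore give
\[
\int w(y)^p|\partial_\xi^\alpha\partial_s^jH(y,\xi,s)|\dd y\le C|\rho|_{|\alpha|,m},
\]
uniformly in $|\xi|\le h^{1/4}$ and $s$. Expand $H$ in $s$ to degree $K$, and the coefficient of $s^j$ in $\xi$ to degree $2(K-j)+1$, with integral remainders. Replace the truncated Gaussian moments by the full ones. Up to an error $Ch^{K+1}|\rho|_{2K+2,m}$ in $\|\cdot\|_p$, this gives
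\[
\sum_{k=0}^K\frac{h^k}{k!}\Big(\partial_s+\frac12\Delta_\xi\Big)^kH(\cdot,0,0).
\]
For test functions $u$ we have $\int uH\dd y=\int\rho(x)u(\Phi_\xi(x))J(x,\xi,s)\dd x$. By \eqref{eq:Ak}, the coefficient of $h^k$ is thus $\cA_k^*\rho$. This proves the first estimate. The second follows from the case $K=1$ and the identity
\[
\rho P=\rho+hL^*\rho+\int_0^h(h-s)\big((L^*)^2\rho\big)P_s\dd s,
\]
which holds for compactly supported $\rho$ by the backward equation.
\end{proof}

\subsection{The perturbation series}
All times below are at most $T$. The value $T=\infty$ is allowed under Assumption \ref{A4}. In that case $P_t\preceq1$ for all $t$, and the identity $P_t-\Pi=(P_{t/k}-\Pi)^k$ gives
\begin{equation}\label{eq:mix}
P_t-\Pi\preceq(1+t)^{-k}\qquad\text{for every }k .
\end{equation}

Theorem \ref{thm:reg} and Lemma \ref{lem:back}.2 give $DP_t\preceq h^2t^{-2}$ on bounded time intervals. Under Assumption \ref{A4}, since $D\Pi=0$, we also have
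\begin{equation}\label{eq:tail}
DP_t=DP_1(P_{t-1}-\Pi)\preceq h^2t^{-k}\qquad(t\ge1)
\end{equation}
for every $k$. Combining these bounds with Lemma \ref{lem:back}.1, and putting $e_0=h^{1/2}$,
\begin{equation}\label{eq:ej}
DP^j\preceq e_j:=h^{1/2}\wedge j^{-2},\qquad\sum_{j\ge0}e_j\le Ch^{1/4}.
\end{equation}
The constants in \eqref{eq:ej} do not depend on $a$. Let $m(p)$ be the exponent of $w$ that \eqref{eq:ej} provides for the norm $\|\cdot\|_p$. We now fix $a\le\frac1{16}$ such that $a\,m(0)\le\frac18$. Lemma \ref{lem:forw}, estimate \eqref{eq:dens} and the semigroup property give
\begin{equation}\label{eq:PD}
P^jD\preceq h^2(jh\wedge1)^{-2}\qquad(j\ge1).
\end{equation}

Iterating the identity
\begin{equation}\label{eq:duh}
\tQ^n=P^n+\sum_{j=0}^{n-1}\tQ^{n-1-j}DP^j
\end{equation}
gives $\tQ^n=\sum_{l<\ell}S_l+R_\ell$ for any $\ell\ge1$. Here $S_0=P^n$ and
\[
S_l=\sum_{j_0+\dots+j_l=n-l}P^{j_0}(DP^{j_1})\cdots(DP^{j_l}),\qquad R_\ell=\sum_{j_0+\dots+j_\ell=n-\ell}\tQ^{j_0}(DP^{j_1})\cdots(DP^{j_\ell}).
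\]
The index $j_0$ is determined by the others, so \eqref{eq:ej} gives $S_l\preceq h^{l/4}$.

To bound $R_\ell$, recall that $D(x,\cdot)=0$ off $G$. The last factor therefore maps a function bounded by $w^p$ to a function bounded by the constant $Ce_{j_\ell}h^{-am(p)}$. Every other factor $DP^j$ has norm at most $Ce_jh^{-1/8}$ on bounded functions, and $\tQ^{j_0}$ has norm one. Hence
\begin{equation}\label{eq:rem}
\sup_x\|R_\ell(x,\cdot)\|_p\le Ch^{\ell/8-am(p)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\emph{Part 1.} Given $p$, choose $\ell$ such that the right-hand side of \eqref{eq:rem} is at most $Ch$. Together with $S_l\preceq1$, this proves $\tQ^n\preceq1$.

Put $n_*=n\wedge h^{-1}$, so that $h/(nh\wedge1)=1/n_*$. If $n\le2\ell$, the second bound follows from the first. Otherwise let $b=n_*/2\ell$ and $1\le l<\ell$. We show that $S_l\preceq1/b$. By \eqref{eq:ej}, the terms with $j_i\ge b$ for some $i\ge1$ contribute $\preceq\sum_{j\ge b}j^{-2}\le2/b$. In each remaining term,
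\[
j_0\ge n-l-lb\ge\frac n2-\frac{(\ell-1)n}{2\ell}\ge b ,
\]
so $P^{j_0}D\preceq b^{-2}$ by \eqref{eq:PD}. There are at most $b+1\le Cb$ values of $j_1$, each with $P^{j_1}\preceq1$. The sums over $j_2,\dots,j_l$ are bounded by \eqref{eq:ej}. So these terms also contribute $\preceq1/b$.

\emph{Part 2.} Both $Q^n$ and $\tQ^n$ dominate $(Q^\circ)^n$ and have mass at most one. Hence
\[
\|Q^n(x,\cdot)-\tQ^n(x,\cdot)\|_0\le2\big(1-(Q^\circ)^n1(x)\big)=2\sum_{k<n}(Q^\circ)^k\kappa(x)\le2\sum_{k<n}\tQ^k\kappa(x).
\]
Now use \eqref{eq:kappa} and part 1.

\emph{Part 3.} For $f\in C^3_w$, Lemma \ref{lem:back}.2 gives $|Df|\le Chw^m$. Together with Theorem \ref{thm:reg}, it also gives $|DP^jf|\le Ch^2(jh)^{-1/2}w^m$ for $j\ge1$. Insert these bounds into \eqref{eq:duh} and use part 1.
\end{proof}

\section{Proof of Theorem \ref{thm:diverge}}\label{app:diverge}

\begin{proof}
We have $\det\sigma=3\br{x_1}$, so $\sigma^{-1}$ is bounded, and $\Psi=(\br{x_1},2\br{x_1})$. The first coordinate of $Y$ has no drift and Lipschitz volatility, so it is a martingale. The first coordinate $Z^n=X_1^n$ of the scheme is a Markov chain:
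\[
Z^{n+1}=Z^n+\br{Z^n}\theta,\qquad\theta=2\zeta_1-\zeta_2 .
\]
By \eqref{eq:beta}, given $Z^n=z$ the mean of $\theta$ is $\sqrt h\,(2\beta(u)-\beta(2u))$, where $u=\sqrt h\br z$. Since $\beta$ is concave on $[0,\infty)$, this mean is nonnegative. Since $\beta(\infty)>\frac12$, it is at least $\frac12\sqrt h$ once $u\ge u_0$, for some $u_0\ge1$. With $R=u_0/\sqrt h$ we obtain
\begin{equation}\label{eq:growth}
\E[Z^{n+1}\mid Z^n]\ge Z^n+\tfrac12\sqrt h\,(Z^n-R)_+ .
\end{equation}
By Jensen's inequality,
\begin{equation}\label{eq:growth2}
\E[(Z^{n+1}-R)_+\mid Z^n]\ge\big(1+\tfrac12\sqrt h\big)(Z^n-R)_+ .
\end{equation}

We next show that the chain reaches $2R$ with probability that is not too small. Since $J\le4$, the conditional density of $\theta/\sqrt h$ is at most four times that of $N(0,5)$, and so is less than one. Thus $\E[|\theta|\mid Z^n]\ge c\sqrt h$. The conditional mean is nonnegative, so $\E[\theta_+^2\mid Z^n]\ge ch$. For $p\ge2$ and all real $y$ we have $(1+y)_+^p\ge1+py+\frac14p^2y_+^2$. Applying this with $y=\theta\br{Z^n}/Z^n$ gives
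\[
\E[(Z^{n+1})_+^p\mid Z^n]\ge(1+cp^2h)(Z^n)^p\qquad\text{when }Z^n>0,
\]
with $c$ independent of $p$.

Let $\tau$ be the exit time from $(0,2R)$, let $n_0=\lfloor T/2h\rfloor$, and put $A=\{\tau\le n_0,\ Z^\tau\ge2R\}$. The process $(Z^{n\wedge\tau})_+^p(1+cp^2h)^{-(n\wedge\tau)}$ is a submartingale started at $1$, so
\[
1\le(2R)^p(1+cp^2h)^{-n_0}+\E[(Z^\tau)^p;A].
\]
Choose $p=\log^2(1/h)$. The first term is at most $\exp(C\log^3(1/h)-cT\log^4(1/h))$, which is less than $\frac12$ for small $h$. On $A$ we have $Z^\tau\le CR(1+\max_{k<n_0}|\xi^k|/\sqrt h)$. Gaussian moment bounds then give
\[
\E[(Z^\tau)^{2p};A]\le(CR)^{2p}n_0(Cp)^p\le\exp(C\log^3(1/h)).
\]
By the Cauchy--Schwarz inequality, $\Pb(A)\ge\exp(-C\log^3(1/h))$.

The process $(Z^n-R)_+$ is a submartingale, so $\E[(Z^{n_0}-R)_+]\ge R\,\Pb(A)$. For $n=\lfloor T/h\rfloor$, inequalities \eqref{eq:growth} and \eqref{eq:growth2} now give
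\[
\E[Z^n]\ge\tfrac12\sqrt h\,\E[(Z^{n-1}-R)_+]\ge\tfrac12\big(1+\tfrac12\sqrt h\big)^{n-1-n_0}\exp(-C\log^3(1/h)).
\]
The logarithm of the right-hand side is $(1+o(1))T/(4\sqrt h)$, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:long}}\label{app:long}

We first construct the functions $\rho_k$.

\begin{lemma}
We have $\rho_0\in\cS$. For every $g\in\cS$ with $\int g=0$, there is $\rho\in\cS$ with $L^*\rho=g$ and $\int\rho=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:mix}, $gP_t=g(P_t-\Pi)\preceq(1+t)^{-2}$. So $\rho=-\int_0^\infty gP_t\dd t$ is a signed measure of total mass zero, with all norms $\|\rho\|_p$ finite. For $u\in C_c^\infty(\cO)$, Dynkin's formula gives
\[
\rho(Lu)=\int gu-\lim_{t\to\infty}\int gP_tu=\int gu .
\]
Thus $L^*\rho=g$ in the sense of distributions, and $\rho$ is smooth by elliptic regularity. Lemma \ref{lem:int} and Sobolev embedding on $B_x$ give
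\[
|\nabla^k\rho(x)|\le Cw(x)^m\int_{B_x}\Big(|\rho|+\sum_{|\alpha|\le k+d}|\partial^\alpha g|\Big).
\]
Integrating against $w(x)^p\dd x$ shows that $\rho\in\cS$. The same regularity argument applies to the equation $L^*\pi=0$.
\end{proof}

The operators $\cA_j^*$ preserve $\cS$. For $j\ge1$ and $\rho\in\cS$ we have $\int\cA_j^*\rho=\int\rho\,\cA_j1=0$, the integration by parts being justified by the cutoffs in Lemma \ref{lem:forw}. So \eqref{eq:rho} can be solved recursively in $\cS$. From now on $N=\lceil h^{-2}\rceil$, and $\tQ$ is the kernel constructed for $T=\infty$.

\begin{proposition}\label{prop:key}
For every $K\ge0$, $\tQ^N-\pi^{[K]}\preceq h^{K+1}$.
\end{proposition}

\begin{proof}
It suffices to prove the bound $\preceq h^K$ for every $K$, since $\pi^{[K+1]}-\pi^{[K]}\preceq h^{K+1}$. We may assume that $h$ is small. Lemma \ref{lem:forw} and \eqref{eq:rho} give $\pi^{[K]}\tQ-\pi^{[K]}\preceq h^{K+2}$. Since $\tQ^n\preceq1$, telescoping yields
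\[
\pi^{[K]}\tQ^N-\pi^{[K]}\preceq Nh^{K+2}\le2h^K .
\]

It remains to bound $\lambda\tQ^N$, where $\lambda=\delta_x-\pi^{[K]}$ has total mass zero. Given $p$, use the perturbation series with $n=N$ and with $\ell$ so large that \eqref{eq:rem} is at most $Ch^K$. In each term of $S_l$ with $l<\ell$, some index satisfies $j_i\ge N/2\ell$. If $i=0$, then $\lambda P^{j_0}=\lambda(P^{j_0}-\Pi)\preceq h^k$ for every $k$, by \eqref{eq:mix}. If $i\ge1$, then by \eqref{eq:tail} the sum over this index contributes
\[
\sum_{j\ge N/2\ell}h^2(jh)^{-k}\le Ch^k\qquad(k\ge2).
\]
In both cases the sums over the remaining indices are bounded by \eqref{eq:ej}. Hence $\lambda\tQ^N\preceq h^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Estimate \eqref{eq:poly} follows from Proposition \ref{prop:comp} with $T=\infty$. Propositions \ref{prop:comp}.2 and \ref{prop:key} give $\|Q^N(y,\cdot)-\pi^{[K+1]}\|_0\le Ch^{K+2}w(y)^{m_1}$ for some $m_1$. If $\delta\le1/m_1$, it follows that every sub-probability measure $\lambda$ satisfies
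\begin{equation}\label{eq:window}
\|\lambda Q^N-\pi^{[K]}\|_0\le Ch^{K+1}+C(1-\lambda(\cG)).
\end{equation}
We take $\delta$ small enough for this to hold with the given $K$ and also with $K=2$. For any fixed $\delta$ and every $M$, Markov's inequality gives
\begin{equation}\label{eq:markov}
|\pi^{[K]}|(\cG^c)\le Ch^M,\qquad P_t(x,\cG^c)+\tQ^n(x,\cG^c)\le Ch^Mw(x)^m .
\end{equation}

The lower bounds in parts 1 and 2 follow from \eqref{eq:markov}. The upper bound in part 2 is \eqref{eq:window} with $\lambda=\pi_h$. For $n\le N$, the upper bound in part 1 follows from \eqref{eq:poly}. For $n>N$, use \eqref{eq:window} with $\lambda=Q^{n-N}(x,\cdot)$, together with
\begin{equation}\label{eq:late}
P_{nh}-\pi^{[K]}\preceq h\qquad(n\ge N).
\end{equation}

For part 3, couple $\widehat X$ with $X$ up to the first restart. By \eqref{eq:markov} and Proposition \ref{prop:comp}.2, the probability of a restart in the first $2N$ steps is at most $Ch^3w(x)^m$. With \eqref{eq:poly}, this settles the case $n\le2N$.

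Now start from any $y\in\cG$. If step $N$ is a restart, then either it is the first one, so that $X^N\notin\cG$, or it follows another restart by at most $N$ steps. The first event has probability at most $Ch^3$, by \eqref{eq:window} with $K=2$ and \eqref{eq:markov}. The second has probability at most $Ch^3w(x_*)^m$, by the strong Markov property at the first restart. Since $\widehat X^k\in\cG$ for all $k\ge1$, each step after step $N$ is therefore a restart with probability at most $Ch^3$, whatever the initial point.

For $n>2N$, let $\lambda$ be the law of $\widehat X^{n-N}$. A union bound over the last $N$ steps shows that the law of $\widehat X^n$ is within $CNh^3\le Ch$ of $\lambda Q^N$. Since $\lambda(\cG)=1$, estimates \eqref{eq:window} and \eqref{eq:late} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:stable}}\label{app:stable}

\begin{lemma}\label{lem:drift}
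For every $r\ge1$ there are $h_r>0$ and a compact set $\cC$ such that, for $h<h_r$,
\[
LV^r\le-V^{r-1}+C\one_\cC,\qquad QV^r\le V^r-hV^{r-1}+Ch\one_\cC .
\]
\end{lemma}

\begin{proof}
Put $g=1+|\nabla V|$. Gronwall's inequality gives $g(y)\le g(x)e^{C|y-x|}$. Moving from $x$ by a small fixed distance $\varepsilon$ against the gradient gives
\[
1\le V(x)-\varepsilon|\nabla V(x)|+C\varepsilon^2g(x),
\]
and hence $g\le CV$. It follows that $V(y)\le V(x)e^{C|y-x|}$, and that $|\nabla^2V^r(y)|\le CV(x)^{r-1}g(x)e^{C|y-x|}$. Since $\sigma$ is bounded and $|\zeta|=|\xi|$, Taylor's theorem and \eqref{eq:beta} give
\[
QV^r\le V^r+rV^{r-1}\sqrt h\sum_iv_i\,\beta(\sqrt h\Psi_i)+ChV^{r-1}g .
\]
On a compact set the last two terms are $O(h)$, because $|\beta(u)|\le C|u|$. The function $\beta$ is odd, and $\beta(u)\ge c(u\wedge1)$ for $u\ge0$. So outside a compact set Assumption \ref{A5} yields
\[
QV^r\le V^r-hV^{r-1}g\Big(c\big(|\Psi_{i(x)}|\wedge h^{-1/2}\big)-C\Big).
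\]
The last bracket exceeds one for small $h$ and large $|x|$. In the same way, $LV^r\le-V^{r-1}g\,(c|\Psi_{i(x)}|-C)$ for large $|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
\emph{The diffusion.} Lemma \ref{lem:drift} gives non-explosion and $P_tV^r\le V^r+Ct$, hence Assumption \ref{A2}. The transition density is positive and continuous, so skeleton chains are irreducible and compact sets are petite. We use the following case of \cite[Section 3]{DFG}. For such a process, suppose that $LW\le-W^{1-1/r}+C\one_\cC$, with $W\ge1$ of class $C^2$, $r>1$ and $\cC$ compact. Then there is an invariant probability measure $\pi$ with $\pi(W^{1-1/r})<\infty$, and $\|P_t(x,\cdot)-\pi\|_0\le CW(x)(1+t)^{-(r-1)}$.

Taking $W=V^r$ shows that $\pi$ has all moments, and $r=4$ gives the rate $(1+t)^{-3}$ in total variation. Also $\|P_t(x,\cdot)-\pi\|_{2p}\le C(1+t)w(x)^m$. Inequality \eqref{eq:CS} now gives Assumption \ref{A4}.

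\emph{Moments of the scheme.} We claim that for each $r\ge1$ and all sufficiently small $h$,
\begin{equation}\label{eq:unif}
Q^nV^r\le V^r+Ch^{-2}\qquad(n\ge0).
\end{equation}
Choose $\cC$ so that Lemma \ref{lem:drift} holds for the exponents $s=r,r+1,r+2$, and put $Q_*=\one_{\cC^c}Q$. For these $s$ we have $Q_*V^s\le V^s-hV^{s-1}$ everywhere. Hence $Q_*^nV^s$ is nonincreasing in $n$, and $h\sum_kQ_*^kV^{s-1}\le V^s$. Consequently
\[
Q_*^nV^{s-1}\le\frac{V^s}{(n+1)h}\qquad(s=r+1,r+2).
\]
Applying this twice, with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ steps, gives $Q_*^nV^r\le4V^{r+2}/((n+1)h)^2$. The claim now follows from the last-exit decomposition
\[
Q^n=Q_*^n+\sum_{j<n}Q^{n-1-j}(\one_\cC Q)Q_*^j
\]
and the boundedness of $QV^{r+2}$ on $\cC$.

\emph{The error bounds.} For $n\le N$, combine \eqref{eq:CS}, \eqref{eq:unif} and Proposition \ref{prop:comp}. For small $h$ and every $M$, this gives $\|Q^n(x,\cdot)-\tQ^n(x,\cdot)\|_p\le Ch^Mw(x)^m$. The first assertion for $n\le N$ follows. With Proposition \ref{prop:key} we also obtain
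\[
\|Q^N(y,\cdot)-\pi^{[K+2]}\|_p\le Ch^{K+3}w(y)^m .
\]
Integrate this against $Q^{n-N}(x,\mathrm{d}y)$ and use \eqref{eq:unif} once more, decreasing $h_0$ if necessary. This gives
\begin{equation}\label{eq:final}
\|Q^n(x,\cdot)-\pi^{[K]}\|_p\le Ch^{K+1}w(x)^m\qquad(n\ge N).
\end{equation}
Together with \eqref{eq:late}, this proves the first assertion for all $n$.

Finally, $Q$ has a positive continuous density. It is therefore irreducible and aperiodic, and compact sets are small. Lemma \ref{lem:drift} with $r=1$ is Foster's criterion for positive Harris recurrence \cite[Chapters 11 and 13]{MeynT}. So $\pi_h$ exists and is unique, and $Q^n(x,\cdot)\to\pi_h$ in total variation. Fix $x$ and let $n\to\infty$ in \eqref{eq:final}. Lower semicontinuity of $\|\cdot\|_p$ gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:transient}}\label{app:transient}

Let $\theta$ be a smooth convex function with $\theta=0$ on $(-\infty,0]$ and $\theta'=1$ on $[1,\infty)$. For $s,t\in\R$ define
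\[
H(s,t)=\int_0^\infty\lambda^2\,\theta(s+\lambda t-\lambda^2)\dd\lambda .
\]
The integrand vanishes for $\lambda\ge t_++\sqrt{s_+}$, so $H\in C^\infty_P(\R^2)$. As an integral of convex functions, $H$ is convex. For $x\in\R^3$ put $s=s(x)=x_1+x_2+x_3$ and $t_i=x_i-s/3$, and let
\[
U(x)=\frac{|x|^2}2+\log\sum_{i=1}^3e^{H(s,t_i)}.
\]
The function $y\mapsto\log\sum_ie^{y_i}$ is convex and increasing in each variable, and its derivatives of positive order are bounded. Hence $U\in C^\infty_P(\R^3)$ and $\nabla^2U\ge I_3$.

The next lemma says that for large $s$ the drift has one negative and two positive coordinates, except near ties. A scheme that sees only these signs will therefore tend to increase $s$.

\begin{lemma}\label{lem:signs}
Fix $\eta>0$. As $s\to\infty$, uniformly on $\{x_1\ge\max(x_2,x_3)+\eta\}$, we have $\partial_1U\to+\infty$ and $\partial_2U,\partial_3U\to-\infty$.
\end{lemma}

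\begin{proof}
Let $s\ge2$. Since $\sum_it_i=0$, we have $t_1\ge2\eta/3$ and $|t_i|\le2t_1$. Put $\Lambda=t_1+\sqrt s$ and $B=\partial_tH(s,t_1)$. The function $\partial_tH$ is nonnegative and nondecreasing in $t$. For $t\ge0$, we have $s+\lambda t-\lambda^2\ge1$ whenever $0\le\lambda\le t\vee\sqrt{s-1}$. Therefore
\[
\partial_tH(s,t)\ge\tfrac14\big(t\vee\sqrt{s-1}\big)^4\qquad(t\ge0).
\]
In particular $B\ge c\Lambda^4$. On the other hand, $0\le\partial_sH(s,t_i)\le\Lambda^3/3$ and $|x|\le C\Lambda^2$.

For $i=2,3$, integrating the lower bound over $[t_i\vee0,t_1]$ gives $H(s,t_1)-H(s,t_i)\ge\eta(s-1)^2/6$. So the weights $\omega_i=e^{H(s,t_i)}/\sum_je^{H(s,t_j)}$ satisfy $\omega_1\to1$ uniformly. Finally,
\begin{align*}
\partial_kU&=x_k+\sum_i\omega_i\Big(\partial_sH(s,t_i)+\partial_tH(s,t_i)\big(\delta_{ik}-\tfrac13\big)\Big)\\
&=B\Big(\delta_{1k}-\tfrac13+O(1/\Lambda)+O(1-\omega_1)\Big),
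\end{align*}
and $B\to\infty$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transient}]
Fix $h>0$ and $F$. In this proof constants may depend on both. By \eqref{eq:beta}, the mean increment of $s$ is
\[
b(x):=Qs(x)-s(x)=-\sqrt{2h}\sum_{k=1}^3\beta\big(\sqrt{h/2}\,\partial_kU(x)\big).
\]
Put $b_\infty=\sqrt{2h}\,\beta(\infty)>0$, so that $|b|\le3b_\infty$ everywhere. Let $E_\eta$ be the set where two coordinates of $x$ differ by less than $\eta$. By Lemma \ref{lem:signs} and the symmetry of $U$ under permutations, $b(x)\to b_\infty$ as $s\to\infty$, uniformly off $E_\eta$.

Since $J\le8$, we have $\sup_xQ(x,E_\eta)\le C\eta$. Fix $\eta$ so that this is at most $\frac1{20}$. The increments of $s$ have Gaussian tails uniformly in $x$, and so
\[
\liminf_{s(x)\to\infty}Qb(x)\ge\tfrac{19}{20}b_\infty-\tfrac3{20}b_\infty=\tfrac45b_\infty .
\]
The function $W=s+b$ satisfies $QW-W=Qb$. Thus there is $s_0$ such that $QW-W\ge b_\infty/2$ on $\{s\ge s_0\}$. Also $|W(X^1)-W(x)|\le\sqrt6|\xi|+6b_\infty$. For a sufficiently small $\varepsilon>0$, a second-order expansion of the exponential gives
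\[
Qe^{-\varepsilon W}\le e^{-\varepsilon W}\qquad\text{on }\{s\ge s_0\}.
\]
Let $R\ge s_0$, and choose $R'>R$ with $e^{-\varepsilon(R'-R-6b_\infty)}\le\frac12$. By optional stopping, a chain started in $\{s\ge R'\}$ never enters $\{s\le R\}$ with probability at least $\frac12$.

Now let $\cC$ be compact, and take $R$ so large that $\cC\subset\{s\le R\}$. The transition density is positive and continuous, so $\inf_{x\in\cC}Q(x,\{s\ge R'\})>0$. Each visit to $\cC$ is therefore the last one with probability bounded away from zero. By the strong Markov property, $\cC$ is almost surely visited only finitely often. Hence $|X^n|\to\infty$ almost surely.

It follows that $Q^n(x,\cC)\to0$ for every $x$ and every compact $\cC$, which rules out an invariant probability measure. The laws $P_t(x,\cdot)$, $t\ge0$, are tight by strong convexity, so $\mathcal E_n(x)\to2$.
\end{proof}

\end{document}
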